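\documentclass[12pt]{amsart}
\usepackage{amssymb,array,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\ah}{\mathfrak a}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\fe}{\mathfrak E}
\newcommand{\g}{\mathfrak g}
\newcommand{\el}{\mathfrak l}
\newcommand{\q}{\mathfrak q}
\newcommand{\es}{\mathfrak s}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
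\newcommand{\vp}{\varphi}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\CSS}{\textsf{CSS}}
\newcommand{\CSA}{\textsf{CSA}}
\newcommand{\HTS}{\textsf{HTS}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Commuting involutions and equidimensional brackets]
{Commuting involutions of Lie algebras, equidimensional brackets, and the dimension of commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commuting involutions $\sigma_1,\sigma_2$ of a reductive Lie algebra $\g$ give rise to a
$\BZ_2\times\BZ_2$-grading and a bracket $\vp:\g_{10}\times\g_{11}\to\g_{01}$. Panyushev proved that
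$\vp$ is flat, with reduced zero-fibre, if both involutions are of maximal rank. We find all pairs of
involutions for which $\vp$ is flat. It suffices that $\sigma_1$ be of maximal rank, and the other
indecomposable cases are four classical series and one grading of $\GR E6$. The fibres are reduced in
all these cases. More generally, we compute $\dim\vp^{-1}(0)$ for every pair of commuting involutions,
and we decide when the semisimple pairs are dense in all components of maximal dimension. As an
application, Panyushev's lower bound for the dimension of the commuting variety of a simple Jordan
algebra is shown to be exact.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
We work over $\BC$; by the Lefschetz principle, the results hold over any algebraically closed field
of characteristic zero. Let $\g$ be the Lie algebra of a connected reductive group $G$. By a theorem of
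Richardson \cite{ri79}, the semisimple pairs are dense in the variety of commuting pairs in $\g$, which
therefore has dimension $\dim\g+\rk\g$. We study a graded version of this variety, introduced by
Panyushev \cite{pa13}.

Two commuting involutions $\sigma_1,\sigma_2$ of $G$ define a \emph{quaternionic decomposition}
$\g=\bigoplus_{i,j=0,1}\g_{ij}$, where $\sigma_1=(-1)^i$ and $\sigma_2=(-1)^j$ on $\g_{ij}$. Put
$\sigma_3=\sigma_1\sigma_2$ and $\Gamma=\{1,\sigma_1,\sigma_2,\sigma_3\}$. Our objects are
\[
 \vp:\g_{10}\times\g_{11}\to\g_{01},\quad \vp(x,y)=[x,y],\qquad\text{and}\qquad \fe=\vp^{-1}(0).
\]
An irreducible component of $\fe$ is \emph{standard} if the pairs of semisimple elements are dense in
it. An involution is \emph{of maximal rank} if its $(-1)$-eigenspace contains a Cartan subalgebra
(\CSA). The closest earlier results are the following.

{\bf --} The main theorem of \cite{pa13} (Theorem 4.1 there) assumes that both $\sigma_1$ and
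$\sigma_2$ are of maximal rank. It says that $\vp$ is then surjective and equidimensional, all
components of $\fe$ are standard, and the scheme $\vp^{-1}(0)$ is a reduced complete intersection. Its
proof uses an inequality for nilpotent elements that is verified case by case.

{\bf --} For a single involution with eigenspaces $\g^\pm$, the bracket $\g^-\times\g^-\to\g^+$ is an
instance of $\vp$ for $\g\oplus\g$. It has the same properties if the involution is of maximal rank
\cite{pa94}.

{\bf --} The product in a simple Jordan algebra is another instance. Here \cite[Prop.\,6.5]{pa13} gives a
lower bound for $\dim\fe$, which is expected there to be exact. For the Jordan algebra of all matrices,
the components were found by Chen and Wang \cite{cw}.

{\bf --} The codimension of $\fe$ is the \emph{geometric rank} of the tensor $\vp$ in the sense of
Kopparty, Moshkovitz and Zuiddam \cite{kmz}. They computed it for the multiplication of rectangular
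matrices, which is the map $\vp$ for a decomposition of $\fso_N$ with three blocks.

Among the problems posed in \cite[Sect.\,3]{pa13} are to find $\dim\fe$ and to decide when $\vp$ is
equidimensional. We solve both, with no assumption on the involutions. One easily reduces to the
\emph{indecomposable} case: $\g$ is semisimple, has no proper nonzero $\Gamma$-stable ideals, and
$\sigma_1,\sigma_2,\sigma_3$ are all non-trivial.

To state the answer, we need one definition. A \emph{block decomposition} of $\fso_N$, $\fsl_N$ or
$\fsp_{2N}$ is one that comes from a linear representation of $\Gamma$ in the defining module $W$,
preserving the bilinear form if there is one. The four isotypic components of $W$ are the \emph{blocks}.
The \emph{size} of a $\Gamma$-stable summand of $W$ is its dimension, or half of its dimension in the
symplectic case. We denote the sizes of the blocks by $n_1\ge n_2\ge n_3\ge n_4\ge0$ and put
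$\kappa=n_1+n_4-n_2-n_3$.

\begin{main}
For an indecomposable quaternionic decomposition, $\vp$ is surjective and equidimensional if and only
if, up to isomorphism, one of the following holds:
\begin{itemize}
\item[\sf(a)] $\sigma_1$ is of maximal rank, and $\sigma_2$ is arbitrary;
\item[\sf(b)] the decomposition has blocks of sizes $a,b,c,0$, the eigenspaces of $\sigma_1$ in $W$ have
sizes $a$ and $b+c$, and $a\ge b+c-1$ for $\fso_N$ and $\fsl_N$, or $a\ge b+c$ for $\fsp_{2N}$;
\item[\sf(c)] $\g=\fso_{4q+2}$, \ $\g^{\sigma_1}=\fso_{2q+2}\oplus\fso_{2q}$, \
$\g_{00}=\fgl_{q+1}\oplus\fgl_q$;
\item[\sf(d)] $\g=\GR E6$, \ $\g^{\sigma_1}=\GR A5\oplus\GR A1$, \ $\g_{00}=\GR A4\oplus\te_2$.
\end{itemize}
In these cases all fibres of $\vp$ are reduced complete intersections. Moreover, all components of $\fe$
are standard, except precisely in case {\sf(b)} with $\g=\fsl_N$ and $a=b+c-1$.
\end{main}

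This is derived from the following results on arbitrary decompositions.

(1) The largest dimension of a standard component is $\frac12(\dim\g+\delta(\g))-\dim\g_{01}$, where
the integer $\delta(\g)$ depends only on the group $\Gamma$ (Proposition~\ref{prop:standard}). We
compute $\delta(\g)$ in all cases in Section~\ref{sect4}.

(2) A non-standard component of maximal dimension can exist only if $\Gamma$ acts on the derived
algebra of some Levi subalgebra through a subgroup $PSL_2$ (Theorem~\ref{thm:reduction}). The proof
uses no classification, and it gives case {\sf(a)} at once.

(3) For indecomposable decompositions,
\[
 \dim\fe=\tfrac12\bigl(\dim\g+\delta(\g)\bigr)-\dim\g_{01}+\eta .
\]
Here $\eta=1$ for block decompositions of $\fsp_{2N}$ with $\kappa$ odd and negative, $\eta=3$ for
$(\g,\g_{00})=(\GR F4,\GR D4)$, and $\eta=0$ otherwise. We also list all cases with a non-standard
component of maximal dimension (Theorem~\ref{thm:dim}). Components of smaller dimension are not
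considered.

(4) Panyushev's bound is exact for every simple Jordan algebra (Theorem~\ref{thm:jordan}).

{\bf --} The centralisers of $x\in\g$ and of $\ah\subset\g$ are denoted by $\g^x$ and $\z_\g(\ah)$, and
$\te_n$ is a toral algebra of dimension $n$.

{\bf --} The statements of \cite{pa13} are numbered as in its arXiv version.

\section{Preliminaries on involutions and quaternionic decompositions}
\label{sect1}

\noindent
We shall pass to subalgebras, so in Sections~\ref{sect1}--\ref{sect3} the group
$\Gamma\simeq\BZ_2\times\BZ_2$ need not act faithfully. To treat its three involutions on an equal
footing, we write, for a $\Gamma$-stable subspace $\q$,
\[
 \q_{[0]}=\q_{00},\quad \q_{[1]}=\q_{01},\quad \q_{[2]}=\q_{10},\quad \q_{[3]}=\q_{11}.
\]
Thus $\g^{\sigma_i}=\g_{[0]}\oplus\g_{[i]}$. The trace of $\sigma_i$ on a $\sigma_i$-stable subspace $U$
is denoted by $t_i(U)$. It is well known that $\sigma_i$ is of maximal rank if and only if
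$t_i(\g)=-\rk\g$.

A \emph{Cartan subspace} (\CSS) of the $(-1)$-eigenspace of an involution is a maximal subspace of
commuting semisimple elements. We use the following facts from \cite{kr71}, for $i\ne0$:
\begin{itemize}
\item[\sf --] $\g_{[i]}$ contains the semisimple and nilpotent parts of its elements;
\item[\sf --] the semisimple elements are dense in $\g_{[i]}$, and all its \CSS\ are $G_{00}$-conjugate;
\item[\sf --] $\g_{[i]}$ contains finitely many nilpotent $G_{00}$-orbits;
\item[\sf --] a nonzero nilpotent $e\in\g_{[i]}$ lies in a \emph{normal} $\fsl_2$-triple $\{e,h_0,f\}$,
that is, one with $h_0\in\g_{[0]}$ and $f\in\g_{[i]}$.
\end{itemize}

\begin{lm}\label{lm:trace}
Let $i,j\in\{1,2,3\}$ be different and let $x\in\g_{[j]}$ be semisimple. If $U\subset\g$ is stable under
$\sigma_i$ and $\ad x$, then $t_i(U)=t_i(U\cap\g^x)$.
\end{lm}
\begin{proof}
We have $U=(U\cap\g^x)\oplus[x,U]$. On the second summand, $\ad x$ is invertible and anticommutes with
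$\sigma_i$.
\end{proof}

A \CSS\ of $\g_{10}\oplus\g_{11}$ is \emph{homogeneous} if it is $\Gamma$-stable.

\begin{prop}[{\cite[Lemma 3.3, Theorem 3.4 and its proof]{pa13}}]\label{prop:pa}
Any commuting semisimple $x\in\g_{10}$, $y\in\g_{11}$ lie in a homogeneous \CSS. If $\ce$ is a
homogeneous \CSS, then $\overline{G_{00}{\cdot}\ce}$ is an irreducible component of $\fe$ of dimension
\[
 \dim\g_{10}+\dim\g_{11}-\dim\g_{01}+\dim\z_\g(\ce)_{01},
\]
and the scheme $\vp^{-1}(0)$ is smooth at the generic points of $\ce$.
\end{prop}

So the standard components are exactly the varieties $\overline{G_{00}{\cdot}\ce}$.

\begin{lm}\label{lm:flat}
The following are equivalent: $\vp$ is flat; $\vp$ is surjective and equidimensional;
$\dim\fe=\dim\g_{10}+\dim\g_{11}-\dim\g_{01}$. If they hold and all components of $\fe$ are standard,
then all fibres of $\vp$ are reduced complete intersections.
\end{lm}
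\begin{proof}
Since $\vp$ is homogeneous, no fibre has larger dimension than $\fe$. Hence the last condition implies
flatness. The image of a flat $\vp$ is an open cone containing $0$, so $\vp$ is onto. The other
implications are clear. If all components are standard, the complete intersection $\vp^{-1}(0)$ is
generically reduced by Proposition~\ref{prop:pa}, hence reduced. The points at which the fibre of $\vp$
is reduced then form an open cone containing $0$, which is the whole space.
\end{proof}

\section{Commuting varieties and homogeneous toral subspaces}
\label{sect2}

\begin{df}
A \emph{homogeneous toral subspace} (\HTS) is a subspace $\ah=\ah_{[1]}\oplus\ah_{[2]}\oplus\ah_{[3]}$
of commuting semisimple elements. Its centraliser is called a \emph{$\Gamma$-Levi subalgebra}. Set
\[
 \delta(\g)=\max\{\dim\ah-\dim\z_\g(\ah)_{00}\mid \ah\text{ is a maximal \HTS}\}.
\]
\end{df}

By the density of semisimple elements, $\ah$ is maximal (under inclusion) if and only if
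$\z_\g(\ah)=\ah\oplus\z_\g(\ah)_{00}$. The number $\delta$ does not depend on the numbering of the
$\sigma_i$, and it is additive on direct sums of $\Gamma$-stable ideals. A maximal \HTS\ of a
$\Gamma$-Levi subalgebra $\el$ is maximal in $\g$ and has the same centraliser in $\el$ and in $\g$.
Therefore
\begin{equation}\label{eq:monotone}
 \delta(\el)\le\delta(\g).
\end{equation}

Let $y=y_s+y_n$ be the Jordan decomposition of $y\in\g_{11}$. Let $\z$ be the centre of $\g^{y_s}$, and
let $\z^\circ$ be the open set of those elements of $\z_{11}$ whose centraliser is $\g^{y_s}$. Put
\[
 J(y)=G_{00}{\cdot}(\z^\circ+y_n),\qquad \fe(y)=\fe\cap(\g_{10}\times J(y)),\qquad
 \nu(y)=2\dim\z_{11}-t_3(\g^y).
\]
Up to $G_{00}$-conjugacy there are finitely many pairs $(\g^{y_s},y_n)$. So $\fe$ is a finite union of
the constructible sets $\fe(y)$.

\begin{lm}\label{lm:strata}
The set $\fe(y)$ is irreducible, and $\dim\fe(y)=\frac12(\dim\g+\nu(y))-\dim\g_{01}$.
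\end{lm}
\begin{proof}
Put $d_i=\dim\g_{[i]}$ and $a_i=\dim\g^y_{[i]}$. All elements of $\z^\circ+y_n$ have centraliser $\g^y$,
and each $G_{00}$-orbit meets this set in finitely many points. Hence
$\fe(y)=G_{00}{\cdot}(\g^y_{10}\times(\z^\circ+y_n))$ is irreducible, of dimension
$(d_0-a_0)+\dim\z_{11}+a_2$. As $\ad y$ is skew-symmetric for a non-degenerate invariant form, we have
$d_0-a_0=d_3-a_3$ and $d_1-a_1=d_2-a_2$. Thus
\[
 2(\dim\fe(y)+d_1)=(d_0+d_3-a_0-a_3)+2\dim\z_{11}+(d_1+d_2+a_1+a_2)=\dim\g+\nu(y).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:standard}
\leavevmode
\begin{itemize}
\item[\sf(i)] The largest dimension of a standard component of $\fe$ is
$\frac12(\dim\g+\delta(\g))-\dim\g_{01}$, and $\delta(\g)$ is the maximum of $\nu$ on the semisimple
elements of $\g_{11}$.
\item[\sf(ii)] $-t_i(\g)\le\delta(\g)\le\rk\g$ for $i=1,2,3$.
\item[\sf(iii)] $\fe$ has a non-standard component of maximal dimension if and only if
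$\nu(y)\ge\delta(\g)$ for some non-semisimple $y\in\g_{11}$.
\item[\sf(iv)] The property in {\sf(iii)} and the integer $\eta=\frac12(\max\nu-\delta(\g))\ge0$ do not
depend on the numbering of the $\sigma_i$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Write the largest dimension in question as $\frac12(\dim\g+\delta')-\dim\g_{01}$. By
Proposition~\ref{prop:pa}, $\delta'=2m_1-t_1(\g)$, where $m_i=\dim\z_\g(\ce)_{[i]}$ for a suitable
homogeneous \CSS\ $\ce$. Let $\ce'$ be a \CSS\ of $\z_\g(\ce)_{01}$. Then $\ah=\ce\oplus\ce'$ is a
maximal \HTS. Lemma~\ref{lm:trace} gives $t_1(\g)=m_0+m_1-\dim\ce$ and
$m_0-m_1=\dim\z_\g(\ah)_{00}-\dim\ce'$. Hence $\delta'=\dim\ah-\dim\z_\g(\ah)_{00}\le\delta(\g)$.

Next, let $\ah$ be any maximal \HTS\ and let $y\in\ah_{11}$ be generic. By Lemma~\ref{lm:trace},
$t_3(\g^y)=t_3(\z_\g(\ah))$. Hence
$\nu(y)\ge2\dim\ah_{11}-t_3(\z_\g(\ah))=\dim\ah-\dim\z_\g(\ah)_{00}$.

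Finally, if $y$ is semisimple, then the semisimple elements are dense in $\g^y_{10}$. So $\fe(y)$ lies in
a standard component, and $\nu(y)\le\delta'$. These three inequalities prove (i).

(ii) We have seen that $\delta(\g)=2m_1-t_1(\g)\ge-t_1(\g)$, and $\delta$ is symmetric in the $\sigma_i$.
The upper bound holds because $\dim\ah\le\rk\g$.

(iii) The components of maximal dimension are the closures of the $\fe(y)$ with $\nu(y)$ maximal. Such a
component is standard if $y$ is semisimple. Otherwise it is not, since $\fe(y)$ contains an open dense
subset of it and no semisimple pairs.

(iv) By Lemma~\ref{lm:strata}, $2(\dim\fe+\dim\g_{01})=\dim\g+\max\nu$. Interchanging $\sigma_2$ and
$\sigma_3$ does not change $\fe$ and $\g_{01}$. Interchanging $\sigma_1$ and $\sigma_2$ does not change
the function $\nu$. These transpositions generate all renumberings.
\end{proof}

The symmetry of $\dim\fe+\dim\g_{01}$ is a special case of the symmetry of the geometric rank \cite{kmz}.
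By Lemma~\ref{lm:flat} and Proposition~\ref{prop:standard},
\begin{equation}\label{eq:criterion}
 \vp\text{ is flat}\iff \delta(\g)+t_1(\g)=0\ \text{ and }\ \eta=0 .
\end{equation}

\begin{rmk}
The same count gives a short proof of the inequality that is checked case by case in
\cite[Theorem 4.4]{pa13}. Let $\g=\g^+\oplus\g^-$ be a $\BZ_2$-grading whose \CSS\ have dimension $r$.
Consider the variety of commuting pairs $(x,v)\in\g^+\times\g^-$, and stratify it according to $v$ as
above. The stratum of $v$ has dimension $\dim\g^++\dim(\z\cap\g^-)\le\dim\g^++r$, where $\z$ is the centre
of $\g^{v_s}$. Comparing with the part lying over the orbit of a given $x\in\g^+$, we get
$\dim(\g^-)^x-\dim(\g^+)^x\le r$. If the left-hand side equals $\rk\g$, then $x$ commutes with a regular
element of a \CSA\ contained in $\g^-$, so $x=0$.
\end{rmk}

\section{Non-standard components and three-dimensional subgroups}
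\label{sect3}

\noindent
The next theorem is the central step of the paper. The idea is to replace nilpotent elements by
arbitrary $\BZ$-gradings, which can be restricted to many more Levi subalgebras, and to use all three
involutions at once.

\begin{thm}\label{thm:reduction}
Suppose that $y\in\g_{11}$ is not semisimple and $\nu(y)\ge\delta(\g)$. Then there are a $\Gamma$-Levi
subalgebra $\el$, with centre $\z$ and $\es=[\el,\el]$, and a non-trivial homomorphism
$\rho:PSL_2\to\Int(\es)$ such that
\begin{itemize}
\item[\sf(i)] $\Gamma$ acts on $\es$ through an embedding $\Gamma\hookrightarrow PSL_2$ followed by
$\rho$;
\item[\sf(ii)] $\nu(y)\le\delta(\z)-\dim\es^\rho$, where $\es^\rho$ is the subalgebra of
$PSL_2$-invariants.
\end{itemize}
\end{thm}
\begin{proof}
Consider triples $(i,\el,h)$, where $i\in\{1,2,3\}$, $\el=\z\oplus\es$ is a $\Gamma$-Levi subalgebra, and
$h\in\es_{[i]}$ is semisimple with integral eigenvalues on $\el$. Let $\el(n)$ be the $n$-eigenspace of
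$\ad h$, and define
\[
 w(i,\el,h)=2\dim\z_{[i]}-t_i\bigl(\el(0)\oplus\el(1)\bigr)
 =\delta(\z)-t_i\bigl(\es(0)\oplus\es(1)\bigr).
\]
By Proposition~\ref{prop:standard}(ii) and \eqref{eq:monotone},
$w(i,\el,0)\le\delta(\z)+\delta(\es)\le\delta(\g)$.

Take $\el=\g^{y_s}$ and a normal triple $\{y_n,h_0,f\}$ in $\es$. The element $h=y_n+f\in\es_{[3]}$ is
conjugate to $h_0$ under the corresponding $SL_2$. Each eigenspace $U$ of $\sigma_3$ in $\el$ is an
$SL_2$-module, so $\dim U^{y_n}=\dim U(0)+\dim U(1)$. Consequently,
\begin{equation}\label{eq:nu=w}
 \nu(y)=w(3,\g^{y_s},y_n+f).
\end{equation}

Among the triples with $h\ne0$, consider those for which $w$ is largest, and among these call
\emph{extremal} the ones with smallest $\dim\el$. Fix an extremal triple $(i,\el,h)$. Its value $w$
satisfies $w\ge\nu(y)\ge\delta(\g)$. We claim:
\begin{itemize}
\item[$(*)$] \emph{If $x\in\es(0)_{[j]}$ is semisimple, where $j\in\{1,2,3\}$, and
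$t_i(\el^x(0)\oplus\el^x(1))\le t_i(\el(0)\oplus\el(1))$, then $x=0$.}
\end{itemize}
Indeed, if $x\ne0$, then $\el^x$ is a smaller $\Gamma$-Levi subalgebra containing $h$. Let $\bar h$ be
the projection of $h$ to $[\el^x,\el^x]$. Then $w(i,\el^x,\bar h)\ge w$, so $\bar h=0$ by extremality.
Thus the centre of $\el^x$ contains $\z\oplus\BC h$. This gives $w(i,\el^x,0)\ge w+2>\delta(\g)$, which
is impossible.

\textsf{1)} \emph{The involution $\sigma_i$ is trivial on $\es(0)$.}
The subalgebra $\es(0)$ is reductive and $\Gamma$-stable. If $\es(0)_{[j]}\ne0$ for some $j\ne0,i$, then
it contains a nonzero semisimple element. By Lemma~\ref{lm:trace}, this contradicts $(*)$.

\textsf{2)} \emph{We have $\sigma_i=\exp(\pi\ii\ad h)$ on $\es$.}
Fix $j\ne0,i$. Choose a \CSA\ $\te\subset\es(0)$ and a set $\Pi$ of simple roots of $\es$ for which $h$ is
dominant. By 1), $\sigma_i$ acts on the root spaces through a character $\chi$ of the root lattice with
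values $\pm1$, and $\chi(\ap)=1$ for the roots with $\ap(h)=0$. Put
\[
 \Pi'=\{\ap\in\Pi\mid\ap(h)=0\}\cup\{\ap\in\Pi\mid\ap(h)=1,\ \chi(\ap)=-1\},
\]
and let $\es'$ be the standard Levi subalgebra with simple roots $\Pi'$. A root of degree $1$ involves
exactly one simple root of positive degree, with coefficient $1$. Hence $\es'(0)=\es(0)$, and
$\es'(\pm1)$ is the $(-1)$-eigenspace of $\sigma_i$ in $\es(\pm1)$. These spaces generate $\es'$, so
$\es'$ is $\Gamma$-stable.

The orthogonal complement of $\es'$ in $\es$ is the sum of its parts $\mathfrak n^+$ and $\mathfrak n^-$
of positive and negative degree, and $\sigma_j$ interchanges them. Take a central element $x_0$ of $\es'$
with positive eigenvalues on $\mathfrak n^+$. Then $x=x_0-\sigma_j(x_0)$ has the same properties and lies
in $\es_{[i]}$. Thus $\es^x=\es'$, and $x$ satisfies the hypothesis of $(*)$. So $x=0$ and $\Pi'=\Pi$, as
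required. In particular, $\es(1)\ne0$.

\textsf{3)} \emph{There is an $\fsl_2$-triple $\{e,h',f\}$ with $e\in\es(1)$, $h'\in\es(0)$,
$f=-\sigma_j(e)$, and $[\es(0),e]=\es(1)$.}
Recall that any compact group of $\BR$-linear automorphisms of $\es$ preserves a compact real form. Apply
this to the group generated by $\Gamma$ and $\exp(\ii\,\BR\ad h)$. We obtain a real form $\es_\BR$ that
contains $h$ and has $\theta=\sigma_j$ as a Cartan involution. By Vinberg's lemma \cite[\S\,2.3]{vi76},
the group with Lie algebra $\es(0)$ has an open orbit in $\es(1)$. Choose $e\in\es_\BR(1)$ in this orbit
and complete it to a triple with $h'\in\es_\BR(0)$ and $f\in\es_\BR(-1)$.

The element $x=2h-h'$ is semisimple, has integral eigenvalues, and centralises the triple. The complex
conjugation defining $\es_\BR$, the circle $\exp(\ii\,\BR\ad x)$, and the group with Lie algebra
$\langle\ii h',\,e-f,\,\ii(e+f)\rangle_\BR$ generate a compact group. This yields a Cartan involution
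$\theta'$ of $\es_\BR$ with $\theta'(e)=-f$, $\theta'(h')=-h'$ and $\theta'(x)=-x$. The involutions
$\theta$ and $\theta'$ are conjugate by the automorphism $((\theta\theta')^2)^{1/4}$
\cite[Ch.\,III, \S\,7]{helg}. This automorphism fixes $h$, because $\theta(h)=\theta'(h)=-h$. Moving the
triple by it, we may assume that $\theta'=\theta$.

\textsf{4)} \emph{We have $h'=2h$.}
Now $x=2h-h'$ lies in $\es_{[i]}$. The surjection $\ad e:\es(0)\to\es(1)$ commutes with $\ad x$, so it maps
$\es^x(0)$ onto $\es^x(1)$. By 2),
\[
 t_i\bigl(\es^x(0)\oplus\es^x(1)\bigr)=\dim\es^x(0)^e\le\dim\es(0)^e=t_i\bigl(\es(0)\oplus\es(1)\bigr).
\]
Hence $x=0$ by $(*)$. So $\ad h'$ has even eigenvalues, and the triple defines a homomorphism
$\rho:PSL_2\to\Int(\es)$ whose image contains $\sigma_i$. Since $\es(0)^e=\es^\rho$, we get
$w=\delta(\z)-\dim\es^\rho$. This proves (ii).

\textsf{5)} \emph{The image of $\rho$ also contains $\sigma_j$.}
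The element $\tilde h=\frac{\ii}2(e-f)$ lies in $\es_{[j]}$ and is $PSL_2$-conjugate to $h$. Let
$\tilde\es(n)$ be its eigenspaces and put $\tau=\exp(\pi\ii\ad\tilde h)$. The involutions $\tau$ and
$\sigma_j$ commute and agree on $\langle e,h,f\rangle$. So $\vartheta=\sigma_j\tau$ commutes with $PSL_2$,
and $\vartheta^2=1$. The raising operator $\tilde\es(0)\to\tilde\es(1)$ is $\vartheta$-equivariant and
onto, with kernel $\es^\rho$. Therefore
\[
 t_j\bigl(\tilde\es(0)\oplus\tilde\es(1)\bigr)
 =\tr\vartheta|_{\tilde\es(0)}-\tr\vartheta|_{\tilde\es(1)}=\tr\vartheta|_{\es^\rho}\le\dim\es^\rho .
\]
Thus $w(j,\el,\tilde h)\ge w$, and the triple $(j,\el,\tilde h)$ is extremal too. Part 2), applied to it,
gives $\sigma_j=\tau$ on $\es$. This proves (i).
\end{proof}

\begin{cl}\label{cl:maxrank}
If one of $\sigma_1,\sigma_2,\sigma_3$ is of maximal rank, then $\delta(\g)=\rk\g$ and all components of
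$\fe$ of maximal dimension are standard. If $\sigma_1$ is of maximal rank, then $\vp$ is flat, its fibres
are reduced, and all components of $\fe$ are standard.
\end{cl}
\begin{proof}
Proposition~\ref{prop:standard}(ii) gives $\delta(\g)=\rk\g$. The conclusion of
Theorem~\ref{thm:reduction} would imply $\nu(y)\le\dim\z<\rk\g$, so its hypothesis never holds. Now apply
Proposition~\ref{prop:standard}(iii), \eqref{eq:criterion} and Lemma~\ref{lm:flat}.
\end{proof}

In Theorem~\ref{thm:reduction}, each simple ideal $\q$ of $\es$ is stable under $PSL_2$, hence under
$\Gamma$. Put
\[
 \gamma(\q)=\delta(\q)+\dim\q^\rho .
\]
If $PSL_2$ acts trivially on $\q$, then $\gamma(\q)=0$. Part (ii) of the theorem reads
\begin{equation}\label{eq:gamma}
 \delta(\g)\le\nu(y)\le\delta(\el)-\textstyle\sum_\q\gamma(\q).
\end{equation}

\begin{df}
A simple Lie algebra $\q$ with a non-trivial action of $PSL_2\supset\Gamma$ is \emph{special} if
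$\gamma(\q)\le0$.
\end{df}

\begin{cl}\label{cl:special}
The subalgebra $\el$ in Theorem~\ref{thm:reduction} has a special ideal. In particular, if no simple ideal
of $\g$ is $\Gamma$-stable, then all components of $\fe$ of maximal dimension are standard.
\end{cl}
\begin{proof}
The first assertion follows from \eqref{eq:gamma} and \eqref{eq:monotone}. The simple ideal of $\g$ that
contains a special ideal of $\el$ is $\Gamma$-stable.
\end{proof}

\section{Standard components and restricted root systems}
\label{sect4}

\noindent
In this section we compute $\delta(\g)$. We are free to number the $\sigma_i$ as convenient. From now on,
$\ce$ is a \CSS\ of $\g_{11}$, and $\Sigma$ is the set of nonzero weights of $\ce$ in $\g$. For
$\ap\in\Sigma$, let $\mu_\ap=\mu_{-\ap}$ be the trace of $\sigma_3$ on the weight space $\g_\ap$. These
signed multiplicities are familiar from the theory of semisimple symmetric pairs \cite{os}. For a subspace
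$\be\subset\ce$, put
\[
 \nu(\be)=2\dim\be-t_3(\z_\g(\be))=\nu(\ce)+2F(\be),\qquad
 F(\be)=-\operatorname{codim}\be-\sum_{\ap>0,\ \ap|_\be=0}\mu_\ap .
\]
If $y\in\be$ is generic, then $\nu(\be)\le\nu(y)$, with equality if $\be$ is an intersection of root
hyperplanes. By Proposition~\ref{prop:standard}(i),
\begin{equation}\label{eq:flats}
 \delta(\g)=\max_{\be\subset\ce}\nu(\be),
\end{equation}
and the maximum is attained on an intersection of root hyperplanes.

If $\g$ is indecomposable but not simple, then at most one $\sigma_i$ preserves the simple ideals. If
$\sigma_3$ permutes them freely, then $t_3(\z_\g(\be))=0$ for all $\be$, and
\begin{equation}\label{eq:nonsimple}
 \delta(\g)=2\dim\ce .
\end{equation}

For an intersection $\be$ of root hyperplanes, $F(\be)$ is a sum of contributions of the irreducible
components of the root system $\{\ap\in\Sigma\mid\ap|_\be=0\}$. We need three kinds of contributions, all
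found by counting roots. In (A) and (B), the coordinates $\esi_i$ are divided into a first group of $p$
and a second group of $q$ coordinates. A root involving two coordinates has $\mu=m$ if they are in the same
group and $\mu=-m$ otherwise, where $m\ge1$.
\begin{itemize}
\item[(A)] A system $\{\esi_i-\esi_j\}$ of type $\GR A{p+q-1}$ contributes
\[
 \tfrac m2\bigl(p+q-(p-q)^2\bigr)-(p+q-1)\le(m-1)\min(p,q),
\]
with equality if $p=q=1$.
\item[(B)] Let $\mu_{2\esi_i}=m'$, and let $\mu_{\esi_i}$ be $m''$ on the first group and $-m''$ on the
second. (Missing roots have $\mu=0$.) The vanishing of all $p+q$ coordinates contributes
\[
 m''(q-p)-m(q-p)^2+(m-m'-1)(p+q).
\]
\item[(C)] A system of type $\GR Cp$ with $\mu_{\esi_i+\esi_j}=-\mu_{\esi_i-\esi_j}$ and
$\mu_{2\esi_i}=-1$ contributes $0$.
\end{itemize}

For block decompositions it is convenient to replace $\fsl_N$ with $\fgl_N$. This lowers both $\delta$ and
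$\nu$ by $1$. Write $\g(W)$ for $\fso_N$, $\fgl_N$ or $\fsp_{2N}$, and put $m=1,2,4$, respectively. Define
\begin{equation}\label{eq:dul}
 d=\max\bigl(0,\min(n_4,[\kappa/2])\bigr),\qquad u=n_4-d,\qquad
 \ell=\begin{cases}\kappa-2d&\text{if }\kappa\ge0,\\ \kappa\bmod2\in\{0,1\}&\text{if }\kappa<0.\end{cases}
\end{equation}

\begin{prop}\label{prop:block}
For any block decomposition, faithful or not,
\[
 \delta(\g(W))=\bigl(1-\tfrac m2\bigr)N+2(m-1)u-\tfrac m2\ell^2 .
\]
\end{prop}
\begin{proof}
An involution whose eigenspaces in $W$ have sizes $a$ and $b$ has trace
\begin{equation}\label{eq:blocktrace}
 \tfrac m2(a-b)^2-\bigl(1-\tfrac m2\bigr)N
\end{equation}
on $\g(W)$. Let $\sigma_3$ be the one with sizes $n_1+n_2$ and $n_3+n_4$. Then $\ce$ has two groups of
coordinates, $\esi_1,\dots,\esi_{n_2}$ and $\esi'_1,\dots,\esi'_{n_4}$. The zero weight space of $\ce$ meets
the two eigenspaces in subspaces of sizes $n_1-n_2$ and $n_3-n_4$. So the signed multiplicities are as in
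(B), with $m'=m-1$ and $m''=m\kappa$.

Up to signs, an intersection $\be$ of root hyperplanes is given by setting some coordinates equal to zero
and some others equal to each other. Suppose that $p$ coordinates of the first group and $q$ of the second
vanish, and put $k=q-p$. They contribute $mk(\kappa-k)=\frac m4(\kappa^2-(\kappa-2k)^2)$ to $F(\be)$. For
$\be=0$, we have $\kappa-2k=n_1+n_2-n_3-n_4$ and $\nu(0)=-t_3(\g(W))$. Using \eqref{eq:blocktrace}, we
obtain
\begin{equation}\label{eq:nub}
 \nu(\be)=\bigl(1-\tfrac m2\bigr)N-\tfrac m2(\kappa-2k)^2+2F_A ,
\end{equation}
where $F_A$ is the contribution of the remaining coordinates. By (A), the maximum of $F_A$ for a given
$k\in[-n_2,n_4]$ is $(m-1)\min(n_4,\,n_4-k,\,n_2+k)$. It is attained by imposing disjoint equations
$\esi_i=\esi'_j$.

If $\kappa<0$, then $n_2+\kappa\ge n_4$, so an integer $k$ nearest to $\kappa/2$ is optimal. If
$\kappa\ge0$, we may assume $k\ge0$. Passing from $k$ to $k+1\le n_4$ then changes the value by
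$2m(\kappa-2k-1)-2(m-1)$, which is positive exactly when $\kappa-2k\ge2$. So $k=d$ is optimal.
\end{proof}

The subgroups $\Gamma$ of $\operatorname{Aut}(\g)$, for $\g$ simple, are classified in \cite[Sect.\,4]{hy};
see also \cite{kollross}. We use the classification in the following form. If $\Gamma$ contains no
involution of maximal rank, then the decomposition is isomorphic to one of these:
\begin{itemize}
\item a block decomposition;
\item the decomposition of $\fso_{2p+2q}$ with $\g_{00}=\fgl_p\oplus\fgl_q$, whose three involutions have
fixed algebras $\fso_{2p}\oplus\fso_{2q}$, $\fgl_{p+q}$, $\fgl_{p+q}$;
\item a decomposition in Table~\ref{table}, where $\sigma_1$ and $\sigma_2$ are $\Int(\g)$-conjugate.
\end{itemize}
Here $p\ge q\ge1$, and $r\ge2$ in the table.

\begin{table}[ht]
\caption{The remaining decompositions without involutions of maximal rank}\label{table}
\scriptsize\setlength{\tabcolsep}{3.5pt}\renewcommand{\arraystretch}{1.25}
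\begin{tabular}{c|*{8}{>{$}c<{$}}}
 &\g&\g_{00}&t_1(\g)&t_3(\g)&\Sigma&\Sigma'&\max F&\delta(\g)\\ \hline
1&\fsl_{2p+2q}&\fsp_{2p}{\oplus}\fsp_{2q}&2p{+}2q{+}1&4(p{-}q)^2{-}1&\GR A{p+q-1}\,(4)&
 \GR A{p-1}{+}\GR A{q-1}&3q&4q{-}2p{-}1\\
2&\fsl_{2r}&\fsl_r&-1&-1&\GR Cr\,(2,1)&\GR A{r-1}&[r/2]&2[r/2]{+}1\\
3&\fso_{4r}&\fsp_{2r}&2r&2r&\GR Cr\,(4,1)&\GR A{r-1}&3[r/2]&6[r/2]{-}2r\\
4&\GR E7&\GR F4&25&25&\GR C3\,(8,1)&\GR A2&7&-11\\
5&\GR E6&\GR B4&26&14&\GR A2\,(8)&\GR A1&7&-12\\
6&\GR F4&\GR D4&20&20&\GR{BC}1\,(8,7)&\GR C1&0&-20\\
7&\GR E6&\GR D4{\oplus}\te_2&14&14&\GR{BC}2\,(8,6,1)&\GR C2&6&-2\\
8&\GR E6&\GR A4{\oplus}\te_2&14&-2&\GR{BC}2\,(8,6,1)&\GR{BC}1{+}\GR C1&8&2\\
9&\GR E7&\GR D5{\oplus}\te_2&25&5&\GR C3\,(8,1)&\GR C2{+}\GR C1&12&-1\\
10&\GR E6&\GR A3{\oplus}2\GR A1{\oplus}\te_1&-2&14&\GR F4\,(2,1)&\GR B4&1&4\\
11&\GR E7&\GR D4{\oplus}3\GR A1&5&5&\GR F4\,(4,1)&\GR B4&4&3\\
12&\GR E6&2\GR A2{\oplus}\te_2&-2&-2&\GR F4\,(2,1)&\GR C3{+}\GR A1&1&4\\
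13&\GR E7&\GR A5{\oplus}\te_2&5&5&\GR F4\,(4,1)&\GR C3{+}\GR A1&4&3\\
14&\GR E8&\GR E6{\oplus}\te_2&24&24&\GR F4\,(8,1)&\GR C3{+}\GR A1&12&0\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:table}
For $(\g,\g_{00})=(\fso_{2p+2q},\fgl_p\oplus\fgl_q)$, we have $\delta(\g)=3q-p$. For the decompositions in
Table~\ref{table}, $\delta(\g)$ is as stated there.
\end{prop}
\begin{proof}
In the first case take $\g^{\sigma_3}=\fgl(V)$, where $\dim V=p+q$, so that
$\g=\fgl(V)\oplus\wedge^2V\oplus\wedge^2V^*$. Opposite eigenvalues of $y\in\ce$ in $V$ have equal
multiplicities, which gives $t_3(\g^y)=\dim\ker(y|_V)\ge p-q$. Equality holds for generic $y$, and
$\dim\ce=q$. Hence $\delta(\g)=2q-(p-q)$.

In the table, $\ce$ is a \CSS\ for both $\sigma_1$ and $\sigma_2$, since these are conjugate
\cite[Theorem 2.2(2)]{pa13}. Thus $\z_\g(\ce)=\z_\g(\ce)_{00}\oplus\ce$, and Lemma~\ref{lm:trace} gives
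\begin{equation}\label{eq:dyad}
 \nu(\ce)=-t_1(\g),\qquad\delta(\g)=2\max F-t_1(\g).
\end{equation}
Being trivial on $\z_\g(\ce)$, the involution $\sigma_3$ is given by a character of the root lattice of $\g$
with values $\pm1$. This character is trivial on the black nodes of the Satake diagram of $\sigma_1$. It
takes equal values on nodes joined by an arrow, because $\sigma_3$ commutes with $\sigma_1$. So it descends
to a character $\chi$ of $\BZ\Sigma$, and $\mu_\ap=\chi(\ap)\dim\g_\ap$.

Now $\Sigma$ and $\Sigma'=\Sigma\cap\ker\chi$ are the restricted root systems of $(\g,\g^{\sigma_1})$ and
$(\g^{\sigma_3},\g_{00})$. They are taken from \cite[Ch.\,X, Table VI]{helg}; the multiplicities are listed
in brackets, in order of increasing root length. It remains to find $\max F$.

\textbullet\ Items 1 and 5 follow from (A).

\textbullet\ In items 2--4, $\chi(\esi_i-\esi_j)=1$ and $\chi(\esi_i+\esi_j)=\chi(2\esi_i)=-1$. If $m$ is
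the multiplicity of the short roots, then (A) and (C) give $\max F=(m-1)[r/2]$.

\textbullet\ Items 6--9 follow from (A) and (B). The maximum is attained in (B), with $(p,q)=(0,1)$ for
items 6, 7 and $(p,q)=(1,1)$ for items 8, 9.

\textbullet\ In items 10--14, let $M$ be the multiplicity of the short roots. These roots form three
orthogonal frames, each with four pairs $\pm\ap$. If $\Sigma'=\GR B4$, then $\chi=-1$ on two whole frames.
If $\Sigma'=\GR C3+\GR A1$, then $\chi=-1$ on exactly two pairs of each frame. At most one component of the
system of roots vanishing on $\be$ contains short roots, and the other components contribute at most $0$
by (A). The component with short roots contributes as follows:
\begin{itemize}
\item[\sf --] type $\GR A2$: at most $M-1$, by (A);
\item[\sf --] type $\GR B1$, $\GR B2$ or $\GR B3$: $Mk-k^2$ with $k=q-p$, by (B). The positive values of $k$
that occur are $1,2,3$ if $\Sigma'=\GR B4$, and $1,2$ otherwise;
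\item[\sf --] type $\GR C3$: at most $\max(0,2M-6)$, by (B) and (C);
\item[\sf --] type $\GR F4$: $4M-16$ if $\Sigma'=\GR B4$, and $0$ otherwise.
\end{itemize}
The maxima are $1,4,1,4,12$, respectively.
\end{proof}

\section{Special ideals and the dimension of commuting varieties}
\label{sect5}

\begin{prop}\label{prop:special}
Every special simple Lie algebra $\q$ occurs in the following list. The second row gives the dimensions of
the simple $PSL_2$-summands of the defining module.
\[
\begin{array}{c|ccccc}
\q&\fsl_3&\fsp_6&\fsp_{12}&\fsp_{14}&\GR F4\\ \hline
\text{partition}&(3)&(3,3)&(5,5,1,1)&(7,7)&\\
\text{sizes of blocks}&(1,1,1,0)&(1,1,1,0)&(3,1,1,1)&(2,2,2,1)&\\
\dim\q^\rho&0&3&6&3&14\\
\gamma(\q)&0&-2&0&0&-6
\end{array}
\]
\end{prop}
\begin{proof}
The classical algebras are treated in Appendix~\ref{app}. Let $\q$ be exceptional and special. The three
involutions are conjugate in $PSL_2$, and $\delta(\q)\le0$. By Corollary~\ref{cl:maxrank} and
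Table~\ref{table}, only items 4, 6, 7 and 14 are possible.

We have $\sigma_3=\exp(\pi\ii\ad h)$, where $h\in\ce$ and $2h$ is the characteristic of an even nilpotent
element. Choose the simple roots of $\Sigma$ so that $h$ is dominant. They then take the values $0$ and $1$
on $h$. Moreover, $\chi(\ap)=(-1)^{\ap(h)}$, \ $\dim\q^\rho=\dim\q(0)-\dim\q(1)$, and
$\dim\z_\q(\ce)=t_1(\q)+2\dim\ce$.

In item 4, $\chi(2\esi_3)=-1$, so $2h$ is one of $(1,1,1)$, $(3,1,1)$, $(3,3,1)$, $(5,3,1)$. The values of
$\dim\q(0)-\dim\q(1)$ are $52,21,30,14$, and all exceed $11=-\delta(\q)$.

In item 7, $h=(1,1)$ and $\dim\q^\rho=30-16>2=-\delta(\q)$.

In item 14, $\delta(\q)=0$, so the nilpotent element would be distinguished. But $\q(0)$ contains
$\z_\q(\ce)=\GR D4\oplus\te_4$, and no distinguished weighted Dynkin diagram of $\GR E8$ vanishes on the
subdiagram $\GR D4$ \cite[Sect.\,8.4]{cm}.

In item 6, $\esi_1(h)=1$ and $\dim\q^\rho=22-8=14$, so $\gamma(\q)=-6$.
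\end{proof}

\begin{lm}\label{lm:sl3}
Let $\g$ be simple, and suppose that a $\Gamma$-Levi subalgebra $\el=\z_\g(\ah)$ has a special ideal
$\q\simeq\fsl_3$. Then we have a block decomposition of $\g=\fsl_N$ with $N$ odd, and $\q=\fsl(W^0)$, where
$W^0$ is the zero weight space of $\ah$ in $W$.
\end{lm}
\begin{proof}
The group $\Gamma$ acts on $\q$ by diagonal matrices, so it fixes a \CSA\ of $\q$ pointwise. Extend this to
a $\Gamma$-stable \CSA\ of $\el$, and let $\Delta\supset\Delta_\q$ be the root systems of $\g$ and $\q$. Then
$\Gamma$ fixes $\Delta_\q$ pointwise. Any $\Gamma$-fixed root vanishes on $\ah$, so it is a root of $\el$.
Hence it lies in $\Delta_\q$ or is orthogonal to $\Delta_\q$.

Fix $\ap\in\Delta_\q$. If $\mathsf h$ is the Coxeter number of $\g$, then by
\cite[Ch.\,V, \S\,6.2]{bour},
\[
 \sum_{\beta\in\Delta}\langle\beta,\ap^\vee\rangle\langle\ap,\beta^\vee\rangle=4\mathsf h .
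\]
The roots of $\q$ contribute $12$. Let $\beta$ be any other root with a nonzero term. Its projection to the
plane of $\Delta_\q$ is not proportional to $\ap$. Otherwise, for $\ap'\in\Delta_\q$ at the angle $2\pi/3$
to $\ap$, we would have $(\beta,\ap)=-2(\beta,\ap')$; both Cartan integers would be even, forcing
$\beta=\pm\ap$. So the projection has four different images under $\langle s_\ap,-1\rangle$. The group
$\Gamma$ preserves the projection and does not fix $\beta$. Therefore the size of the orbit of $\beta$ under
$\langle s_\ap,-1\rangle\times\Gamma$ is divisible by $8$. The terms of the sum are constant on this orbit.
Thus $4\mathsf h\equiv12\pmod8$, so $\mathsf h$ is odd. This means that $\g=\fsl_N$ with $N$ odd.

Now $\q=\fsl(W^\lambda)$ for some weight $\lambda$ of $\ah$. The $\q$-module $W$ is not self-dual, and
$\Gamma$ acts on $\q$ by inner automorphisms. Hence $\Gamma\subset PGL_N$, and $\Gamma$ lifts to $SL_N$
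because $N$ is odd. It preserves $W^\lambda$, so $\lambda$ is $\Gamma$-invariant, that is, $\lambda=0$.
\end{proof}

\begin{thm}\label{thm:dim}
For an indecomposable quaternionic decomposition,
\[
 \dim\fe=\tfrac12\bigl(\dim\g+\delta(\g)\bigr)-\dim\g_{01}+\eta .
\]
The variety $\fe$ has a non-standard component of maximal dimension exactly in the following cases:
\begin{itemize}
\item[\sf(i)] block decompositions of $\fsl_N$ with $\kappa$ odd and negative, where $\eta=0$;
\item[\sf(ii)] block decompositions of $\fsp_{2N}$ with $\kappa$ odd and negative, where $\eta=1$;
\item[\sf(iii)] block decompositions of $\fsp_{2N}$ with $\kappa$ even and $0<\kappa\le2n_4$, where
$\eta=0$;
\item[\sf(iv)] $(\g,\g_{00})=(\GR F4,\GR D4)$, where $\eta=3$.
\end{itemize}
In all other cases $\eta=0$.
\end{thm}
\begin{proof}
The formula holds with $\eta$ as in Proposition~\ref{prop:standard}(iv). We have to find when
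$\nu(y)\ge\delta(\g)$ for a non-semisimple $y$, and how large $\nu(y)$ can be.

\textsf{1)} Suppose that such a $y$ exists, and take $\el=\z_\g(\ah)$ as in Theorem~\ref{thm:reduction}. By
Corollaries~\ref{cl:maxrank} and~\ref{cl:special}, $\g$ is simple, no $\sigma_i$ is of maximal rank, and
$\el$ has a special ideal. A Levi factor of type $\GR Cn$ with $n\ge3$, or of type $\GR F4$, occurs only if
$\g$ is symplectic or of type $\GR F4$, and it is then unique. So Proposition~\ref{prop:special} and
Lemma~\ref{lm:sl3} show that $\el$ has exactly one special ideal $\q$, and leave two possibilities.

The first is $(\g,\g_{00})=(\GR F4,\GR D4)$. Here \eqref{eq:gamma} gives $\nu(y)\le\delta(\g)+6$. The second
is a block decomposition of $\fsl_N$ or $\fsp_{2N}$. Here $\q$ is the derived algebra of $\g(W^0)$, where
$W^0$ is the zero weight space of $\ah$.

\textsf{2)} Consider the second possibility, and pass to $\g=\g(W)$, so that $m=2$ or $4$. Let $W'$ be the
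sum of the nonzero weight spaces of $\ah$. Then $\el$ is the sum of $\g(W^0)$ and a $\Gamma$-Levi subalgebra
of $\g(W')$. By \eqref{eq:gamma} and \eqref{eq:monotone},
\[
 \nu(y)\le\delta(\g(W'))-\dim\g(W^0)^\rho .
\]
Let $\mathbf n=\mathbf n^0+\mathbf n'$ be the vectors of block sizes of $W$, $W^0$, $W'$, and let
$N=N^0+N'$ be the total sizes. Put $\mathbf 1=(1,1,1,1)$. Call a vector \emph{balanced} if each entry is
non-negative and at most the sum of the other three.

The space $W'$ is a direct sum of $\Gamma$-stable subspaces, orthogonal in the symplectic case, on each of
which some element of $\ah_{[1]}$, $\ah_{[2]}$ or $\ah_{[3]}$ is invertible. This element matches the four
blocks of the summand in two pairs of equal size. Hence $\mathbf n'$ is balanced and $N'$ is even. Apply
\eqref{eq:dul} to $W'$. We get $\ell'=0$ and a number $u'\ge0$ such that $\mathbf n'-u'\mathbf 1$ is
balanced and
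\[
 \delta(\g(W'))=\bigl(1-\tfrac m2\bigr)N'+2(m-1)u' .
\]
Put $u^0=1$ if $\q=\fsp_{14}$, and $u^0=0$ otherwise. In all four classical cases of
Proposition~\ref{prop:special}, the vector $\mathbf n^0-u^0\mathbf 1$ is balanced and
\[
 -\dim\g(W^0)^\rho\le\bigl(1-\tfrac m2\bigr)N^0+2(m-1)u^0+\tfrac m2-2 .
\]
Let $v=u^0+u'$. Then $\mathbf n-v\mathbf 1$ is balanced, which means that $v\le n_4$ and
$2v\le2n_4-\kappa$. In particular, $\kappa\le2n_4$. So for $W$ itself we have
$u=n_4-\max(0,[\kappa/2])\ge v$, and $\ell\in\{0,1\}$ is the parity of $\kappa$. By
Proposition~\ref{prop:block},
\[
 0\le\nu(y)-\delta(\g)\le2(m-1)(v-u)+\tfrac m2(1+\ell)-2 .
\]
If $\kappa$ is odd and positive, then $v\le u-1$ and the right-hand side is negative, which is absurd. If
$\kappa$ is odd and negative, we are in case (i) or (ii), and $\nu(y)\le\delta(\g)+m-2$. If $\kappa$ is
even, then so are $N$ and $N^0$. Hence $\q=\fsp_{12}$, \ $v=u$ and $\nu(y)=\delta(\g)$. All four blocks of
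$W^0$ are nonzero, so $u=u'<n_4$. Thus $\kappa>0$, and we are in case (iii).

\textsf{3)} It remains to show that these bounds are attained by non-semisimple elements. By
Proposition~\ref{prop:standard}(iv), we may number the $\sigma_i$ as in Section~\ref{sect4}. Let
$\be\subset\ce$ and $\el=\z_\g(\be)$. If a restricted root $\ap$ of $(\g^{\sigma_3},\g_{00})$ vanishes on
$\be$, then the $\fsl_2$-subalgebra attached to $\ap$ contains a normal triple $\{e,h_0,f\}\subset\el$ with
$e+f=\ap^\vee$. The same holds for a sum of coroots from different ideals of $\g^{\sigma_3}$. Let $h$ be
such an element $e+f$, and let $y_s\in\be$ be generic. By \eqref{eq:nu=w}, the element $y=y_s+e$ satisfies
\[
 \nu(y)\ge2\dim\be-t_3(\el(0))-t_3(\el(1)).
\]

In cases (i) and (ii), put $p=(1-\kappa)/2\le n_2-n_4$. Define $\be$ by $\esi_1=\dots=\esi_p=0$ and
$\esi_{p+k}=\esi'_k$ for $1\le k\le n_4$, and take $h=(2\esi_1)^\vee$. Then $\el(0)=\z_\g(\be^+)$, where
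$\be^+$ is obtained by dropping the equation $\esi_1=0$. By \eqref{eq:nub}, $\nu(\be^+)=\delta(\g)$. The
roots of $\el(1)$ are $\esi_1$ and $\esi_1\pm\esi_k$ for $2\le k\le p$. So
$t_3(\el(1))=m\kappa+2m(p-1)=-m$, and $\nu(y)\ge\delta(\g)-2+m$.

In case (iii), $d=\kappa/2$. Define $\be$ by $\esi_1=\esi'_1=\dots=\esi'_d=0$ and $\esi_k=\esi'_k$ for
$d<k\le n_4$. Since $n_1-n_2\ge\kappa>0$, we can take $h=\esi_1^\vee+(2\esi'_1)^\vee$. Then
$\el(0)=\z_\g(\be^+)$, where $\be^+$ is obtained by dropping $\esi_1=0$ and $\esi'_1=0$. By \eqref{eq:nub},
$\nu(\be^+)=\delta(\g)-8$. The roots of $\el(1)$ are $\esi'_1$, \ $\esi_1-\esi'_1$, and
$\esi'_1\pm\esi'_k$ for $2\le k\le d$. So $t_3(\el(1))=-4\kappa-4+8(d-1)=-12$, and
$\nu(y)\ge(\delta(\g)-8)-4+12=\delta(\g)$.

In case (iv), take $\be=0$ and $h=(2\esi_1)^\vee$. Then $\nu(y)\ge\nu(\ce)-2+8=\delta(\g)+6$.
\end{proof}

\begin{rmk}
In case (iv) we recover the $11$-dimensional component of \cite[Example 5.5]{pa13}. For item 11 of
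Table~\ref{table}, we get $\dim\fe=36$, whereas \cite[Example 5.4]{pa13} gives the lower bound $35$. For
block decompositions with $n_4=0$, the theorem agrees with the formula of \cite{kmz} for matrix
multiplication.
\end{rmk}

\section{Equidimensional brackets and simple Jordan algebras}
\label{sect6}

\noindent
Any reductive $\g$ is the direct sum of its centre and its minimal $\Gamma$-stable semisimple ideals, and
$\vp$ is the product of the corresponding brackets. On the centre, and on an ideal where $\Gamma$ is not
faithful, the bracket is zero. It is then flat if and only if its target is zero. So the Main Theorem and
Theorem~\ref{thm:dim} settle the general case as well.

\begin{proof}[Proof of the Main Theorem]
We apply \eqref{eq:criterion}. By Proposition~\ref{prop:standard}(ii), the equality $\delta(\g)+t_1(\g)=0$
requires $t_1(\g)$ to be the smallest of the three traces.

\textsf{1)} If some $\sigma_i$ is of maximal rank, then $\delta(\g)=\rk\g$. So $\vp$ is flat exactly when
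$\sigma_1$ is of maximal rank, by Corollary~\ref{cl:maxrank}.

\textsf{2)} Let $\g$ be non-simple. Interchanging $\sigma_2$ and $\sigma_3$ if necessary, we may use
\eqref{eq:nonsimple}. If $\sigma_1$ permutes the simple ideals freely, then $t_1(\g)=0<\delta(\g)$.
Otherwise $\g=\es\oplus\es$, and $\sigma_1$ preserves the summands. Then $\ce$ is identified with a \CSS\ for
$\sigma_1|_\es$, and $\delta(\g)+t_1(\g)=2\dim\z_\es(\ce)^{\sigma_1}$. This vanishes only in case {\sf(a)}.

\textsf{3)} For a block decomposition, \eqref{eq:blocktrace} shows that the smallest trace belongs to the
involution whose eigenspaces have sizes $n_1+n_4$ and $n_2+n_3$. If this is $\sigma_1$, then
\[
 \delta(\g)+t_1(\g)=2(m-1)u+\tfrac m2(\kappa^2-\ell^2).
\]
Both terms are non-negative. The second vanishes if and only if $|\kappa|\le1$, or $\kappa\ge0$ and $n_4=0$.
In either event $u=n_4$. So the sum vanishes if and only if $m=1$ and $|\kappa|\le1$, or $n_4=0$ and
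$\kappa\ge-1$. The first alternative belongs to {\sf(a)}. In the second, Theorem~\ref{thm:dim} gives
$\eta=0$, unless $m=4$ and $\kappa=-1$. This is case {\sf(b)}.

\textsf{4)} For $(\fso_{2p+2q},\fgl_p\oplus\fgl_q)$, the traces are $p+q$, \ $p+q$ and $2(p-q)^2-p-q$.
Adding $\delta(\g)=3q-p$, we get $4q$, \ $4q$ and $2(p-q)(p-q-1)$. The case $p=q$ belongs to {\sf(a)}, and
$p=q+1$ is case {\sf(c)}.

\textsf{5)} In Table~\ref{table}, $-\delta(\g)$ is one of the traces only for item 8, and for item 1 with
$p=q=1$. The former is case {\sf(d)}. The latter is case {\sf(b)} for $\fso_6$, with $(a,b,c)=(4,1,1)$.

This proves the classification. If $\vp$ is flat, all components of $\fe$ have maximal dimension. The only
flat case listed in Theorem~\ref{thm:dim} is {\sf(b)} with $\g=\fsl_N$ and $a=b+c-1$. In every other flat
case, all components are standard and the fibres are reduced by Lemma~\ref{lm:flat}. In the remaining case,
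$\vp$ is isomorphic to the product of two copies of the matrix multiplication
$\mathsf M_{b\times a}\times\mathsf M_{a\times c}\to\mathsf M_{b\times c}$. Each copy is the bracket for
$\fso_{a+b+c}$ with the same block sizes, whose fibres are reduced. So the fibres of $\vp$ are reduced too.
\end{proof}

Let $\mathcal J$ be a simple Jordan algebra of rank $r$, and let $m$ be the dimension of its off-diagonal
Peirce spaces. Put $\fe(\mathcal J)=\{(x,y)\in\mathcal J\times\mathcal J\mid x\circ y=0\}$. In the next
theorem, the inequality ``$\ge$'' is \cite[Prop.\,6.5]{pa13}.

\begin{thm}\label{thm:jordan}
We have $\dim\fe(\mathcal J)=\dim\mathcal J+(m-1)[r/2]$, and all components of this dimension are standard.
In particular, the dimension is $n(2n-1)+3[n/2]$ for the skew-symmetric matrices of order $2n$, and $34$ for
the Albert algebra.
\end{thm}
\begin{proof}
By \cite[Theorem 6.3]{pa13} and the tables following it, $\fe(\mathcal J)\simeq\fe$ for a decomposition of a
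simple Lie algebra with the following properties. The three involutions are conjugate,
$\dim\g_{[i]}=\dim\mathcal J$ for $i\ne0$, \ $\Sigma=\GR Cr$ with multiplicities $(m,1)$, and
$\Sigma'=\GR A{r-1}$. As for items 2--4 of Table~\ref{table}, we get $\max F=(m-1)[r/2]$. The Lie algebra is
$\fsl_{2r}$, an orthogonal algebra, $\GR E7$, or $\fsp_{2r}$ with involutions of maximal rank. None of these
decompositions is listed in Theorem~\ref{thm:dim}. Hence $\eta=0$, and \eqref{eq:dyad} yields
$\dim\fe=\dim\g_{11}+\max F$.
\end{proof}

\appendix
\section{Special classical Lie algebras}
\label{app}

\noindent
We prove Proposition~\ref{prop:special} for classical $\q$. The dimensions of the simple $\fsl_2$-summands of
the defining module $W$ form a partition. All its parts have the same parity, because $PSL_2$ acts on $\q$.

\subsection{Even parts}
Here $\Gamma$ lifts to a quaternion group acting on $W$. If $\q$ is symplectic, the involutions are of
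maximal rank, so $\delta(\q)>0$. The same holds for $\fsl_2$. For $\fsl_{2r}$ with $r\ge2$, item 2 of
Table~\ref{table} gives $\delta(\q)>0$. For $\fso_{4r}$, item 3 gives $\delta(\q)\ge0$, and $\q^\rho$ is a
nonzero sum of symplectic algebras. So $\gamma(\q)>0$ in all these cases.

\subsection{Odd parts}
Now $PSL_2$ acts on $W$, and we have a block decomposition. Replacing $\fsl_N$ with $\fgl_N$ does not change
$\gamma$. Let $r_n$ be the multiplicity of the part $n$. In the symplectic case all multiplicities are even,
and we halve them. Put
\[
 R_+=\sum_{n\equiv1\,(4)}r_n,\qquad R_-=\sum_{n\equiv3\,(4)}r_n,\qquad T=\sum_n\binom{r_n}2 .
\]
The algebra $\g(W)^\rho$ is a sum of algebras $\fso_{r_n}$, $\fgl_{r_n}$ or $\fsp_{2r_n}$. Its dimension is
$(m-1)(R_++R_-)+mT$.

As a $\Gamma$-module, the simple module of dimension $4k\pm1$ contains each non-trivial character $k$ times
and the trivial one $k\pm1$ times. So the blocks have sizes $q,q,q,q+\kappa$, where $\kappa=R_+-R_-$ and
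$q\ge1$. At most $q$ parts exceed $1$. We apply Proposition~\ref{prop:block}.

1$^o$. Let $\kappa\le0$. Then $u=q-|\kappa|$, \ $N=4u+3|\kappa|$, \ $R_++R_-=|\kappa|+2R_+$, and $\ell$ is
the parity of $\kappa$. Hence
\[
 \gamma=2u+\bigl(2-\tfrac m2\bigr)|\kappa|-\tfrac m2\ell+2(m-1)R_++mT .
\]
For $m=1$, this is at least $2u+|\kappa|>0$. For $m=2$, it is non-negative, and it vanishes only if
$u=R_+=0$ and $|\kappa|=1$. This is the partition $(3)$.

For $m=4$, we have $\gamma=2u-2\ell+6R_++4T$. So $\gamma\le0$ forces $R_+=T=0$ and $u\le\ell\le1$. The parts
of the halved partition are then distinct, and a part $4k-1$ contributes $k-1$ to $u$. Since $(7,3)$ has
$u=1$ and $\ell=0$, only $(3)$ and $(7)$ remain. They have $\gamma=-2$ and $\gamma=0$, respectively.

2$^o$. Let $\kappa>0$. Then $q=u+d$, \ $N=4u+6d+\ell$, and $R_++R_-=\ell+2d+2R_-$. Hence
\[
 \gamma=2u+(4-m)d+2(m-1)R_-+m\Bigl(T-\binom\ell2\Bigr).
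\]
If $u>0$, then $\ell\le1$ and $\gamma>0$. If $u=0$, then $d=q$ and $r_1\ge\kappa-q=\ell+q$, so all terms are
non-negative. They all vanish only if $m=4$, \ $R_-=0$, \ $\ell=0$ and $q=1$. Then $\kappa=2$, the halved
partition is $(5,1)$, and $\gamma=0$. \qed

\end{document}
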